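\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Sharp smoothness thresholds for semiparametric M-estimation with overparameterized neural networks}
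\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint estimation of a Euclidean parameter and a nuisance function of $d$ variables by training a wide deep ReLU network on a penalized convex loss. Yan, Chen and Yao (2025) proved asymptotic normality of this estimator when the smoothness $s$ of the nuisance function and the smoothness $r$ of the least favorable direction both exceed $d/2$, for networks of width exponential in the training time. We show that polynomial width suffices however long training continues, we remove the logarithmic factor and the boundedness hypothesis from their theorem, and we determine how much smoothness the estimator needs. For a general smooth convex loss, it is $\sqrt n$-consistent and asymptotically normal when $s>d/2$ and $s+r>d$. Up to its boundary this region is exact: outside it, every deterministic choice of the penalty fails for some distribution. In partially linear regression the same estimator is asymptotically normal on the larger region $s+r>d/2$. This holds for least squares, and for robust losses such as Huber's under a variance condition that includes all symmetric log-concave noise. When $s+r<d/2$, no estimator is $\sqrt n$-consistent. The positive results use neither sample splitting nor a debiasing step.
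\end{abstract}

\section{Introduction}

\subsection{Literature review}

A semiparametric $M$-estimator fits a parameter $\beta$ and a nuisance function $f$ by minimizing a single empirical criterion. The classical theory proves asymptotic normality for $\beta$ once $f$ is estimated faster than $n^{-1/4}$ \citep{mvdg,kosorok}. For a function of $d$ variables with smoothness $s$, this means $s>d/2$. In special problems less is needed, because the leading bias is a product of two approximation errors, one for $f$ and one for the least favorable direction $h$. If $h$ has smoothness $r$, undersmoothed series least squares in the partially linear model is $\sqrt n$-consistent for $s+r>d/2$ \citep{dn}. This is also the minimax threshold for the expected conditional covariance \citep{robins}, where it is attained by cross-fitted splines \citep{nr}. Estimators that fit $k$ nuisance coordinates and reuse the sample typically have an additional bias of order $k/n$ \citep{cjm,mm}. Recent procedures debias black-box learners in the partially linear model \citep{gu1,gu2}. They modify the estimator, whereas our subject is the output of ordinary training.

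Wide networks trained by gradient methods behave like kernel machines for the neural tangent kernel (NTK) \citep{jacot,arora,als,li}. For least squares, \citet{zhou} obtain minimax prediction rates with deep ReLU networks of polynomial width. On the kernel side, optimal rates for targets outside the reproducing kernel Hilbert space (RKHS) are known for least squares \citep{fs,zhang}, and \citet{kalo} obtains rates without logarithms for convex location losses. These papers have no parametric component.

\citet{ycy} joined the two subjects. They analyzed the gradient flow of a penalized semiparametric criterion over a wide ReLU network. Their main result, Theorem~3.1, gives the squared $L^2$ rate $n^{-2s/(2s+d)}\log n$ and asymptotic normality for $\beta$. It assumes $s>d/2$ and $r>d/2$, and it takes boundedness of the estimated $\beta$ and of the estimator's risk as a hypothesis. For general losses it requires a width exponential in the training time, which itself grows as a power of $n$.

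\subsection{Challenges and main contributions}

The gap between the conditions $\min(s,r)>d/2$ and $s+r>d/2$ raises the following question.
\begin{quote}
\emph{Is a network of polynomial width, trained on a convex loss and left uncorrected, asymptotically normal whenever $s+r>d/2$? If not, where does it stop?}
\end{quote}
The standard argument cannot answer this. It bounds the bias by a product of $L^2$ errors, one of which includes the stochastic error of the fitted function. It also localizes the fit in the supremum norm by a Sobolev inequality, which loses its force once the effective dimension exceeds $\sqrt n$. We find that the answer depends on the loss.

\begin{itemize}
\item On the algorithmic side, width polynomial in $n$ suffices for gradient flow and for gradient descent, simultaneously for all sufficiently late times (Theorem~\ref{thm:opt}).

\item For general losses, we obtain the rate $n^{-2s/(2s+d)}$ for $0<s\le d+1$, with no logarithm and no boundedness hypothesis on the estimator. Asymptotic normality holds when $s>d/2$ and $s+r>d$ (Theorem~\ref{thm:main}). Neither inequality can be lowered for this estimator (Theorem~\ref{thm:sharp}), so in general the answer is negative.

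\item For regression with a symmetric loss, the answer is positive under a variance condition on the noise (Theorem~\ref{thm:reg}). The fitted function may converge arbitrarily slowly. No estimator has a lower threshold (Theorem~\ref{thm:lower}).
\end{itemize}

Some cases remain open. We do not treat the boundary lines of the two regions in full. For a nonquadratic regression loss and $r\le d/2$, we do not know whether the variance condition can be dropped. For $s<d/2$ our rate is in a Huberized distance rather than in $L^2$. We have not optimized the exponent in the width.

\subsection{Notations and organization}

We write $P$ and $\Pn$ for population and empirical integration, and $\G=\Pn-P$. The Euclidean norm is $|\cdot|$ and the empirical $L^2$ norm is $\|\cdot\|_n$. Constants $c,C>0$ may depend on the domain, the architecture, the loss and the distribution, but not on $n$, the width, the penalty or the training time. Probabilities refer jointly to the sample and to the independent initialization.

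Section~\ref{sec:est} defines the estimator and analyzes its training. Section~\ref{sec:theory} treats general losses, and Section~\ref{sec:ex} treats regression and classification. The proofs are in the appendices.

\section{Semiparametric M-estimation with neural networks}\label{sec:est}

\subsection{The network and its tangent kernel}

We use the architecture of \citet{ycy}. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Fix a depth $L\ge1$ and widths $m\le m_l\le Cm$. With $\sigma(t)=\max(t,0)$, put
\[
a_0=x,\qquad a_{l+1}=\sigma\big(\sqrt{2/m_{l+1}}\,(W_la_l+b_l)\big),\quad 0\le l<L.
\]
The output is $W_La_L+b_L$, and $\theta$ collects all weights and biases. At the initial value $\theta_0$, the entries of the $W_l$ and of $b_0$ are independent standard normal, and the other biases vanish. Let $f_\theta$ be the output at $\theta$ minus the output at $\theta_0$. Write $\bar x=(x,1)$ and $u=\bar x^T\bar x'/(|\bar x||\bar x'|)$. The NTK is
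\begin{equation}\label{eq:ntk}
K(x,x')=\sum_{l=0}^L\big(|\bar x||\bar x'|\kappa_1^{(l)}(u)+\one_{l\ge1}\big)\prod_{j=l}^{L-1}\kappa_0\big(\kappa_1^{(j)}(u)\big),
\end{equation}
where $\kappa_0(u)=1-\pi^{-1}\arccos u$, $\kappa_1(u)=u\kappa_0(u)+\pi^{-1}\sqrt{1-u^2}$, and $\kappa_1^{(l)}$ is the $l$-fold iterate. We use the following known fact; see also \citet{bb}.

\begin{proposition}[{\citealp[Proposition 2.2]{ycy}}]\label{prop:sob}
The RKHS $\HH$ of $K$ on $\Omega$ is the Sobolev space $W^{s_0,2}(\Omega)$, $s_0=(d+1)/2$, with an equivalent norm.
\end{proposition}

Let $\nu$ be a measure on $\Omega$ with density bounded away from zero and infinity, and let $T$ be the integral operator of $K$ on $L^2(\nu)$. For $0\le s\le d+1$, define $\HH^s$ as the range of $T^{s/(d+1)}$, with norm $\|T^{-s/(d+1)}f\|_{L^2(\nu)}$. The spaces $\HH^0=L^2$, $\HH^{s_0}=\HH$ and $\HH^{d+1}$ do not depend on $\nu$, up to equivalence of norms. By interpolation the same holds for every $\HH^s$, and
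\[
\HH^s=W^{s,2}(\Omega)\qquad(0\le s\le s_0).
\]
For $s>s_0$, membership in $\HH^s$ is the usual source condition.

\subsection{The estimator}

The observations are i.i.d.\ copies of $(Y,Z,X)$, with $Z\in\R^p$ and $X\in\Omega$. The loss is $\ell_{\beta,f}=\ell(Z^T\beta,f(X),Y)$, and the target is $(\beta_0,f_0)$. Let $\nabla\ell=(\ell_1,\ell_2)$ be the gradient in the first two arguments.

\begin{assumption}\label{ass:loss}
(1) $X$ has a density bounded away from zero and infinity on $\Omega$, and $\E|Z|^2<\infty$.

(2) The loss is nonnegative and convex in its first two arguments, $\nabla\ell$ is $B$-Lipschitz in them for some $B\ge1$, and $\E\ell(0,0,Y)<\infty$.
\end{assumption}

The estimator $(\hat\beta_t,\hat f_t)=(\hat\beta_t,f_{\hat\theta_t})$ is obtained by training
\[
\Pn\ell_{\beta,f_\theta}+\tfrac\lambda2|\theta-\theta_0|^2
\]
from $(0,\theta_0)$ up to time $t$. Training means either gradient flow, or gradient descent with $t/\gamma$ steps of size $\gamma$. The step size is at most a constant $\gamma_0>0$ determined by $B$, $\E|Z|^2$, $\Omega$ and the architecture. A flow is any locally absolutely continuous solution. At a kink, $\sigma'(0)$ may be any number in $[0,1]$, and convex combinations of the resulting gradients are allowed.

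We express the penalty through the effective dimension
\[
k=\lambda^{-d/(d+1)}.
\]
The kernel criterion and its profile are
\[
L_n(\beta,f)=\Pn\ell_{\beta,f}+\tfrac\lambda2\|f\|_\HH^2,\qquad M(\beta)=\min_{f\in\HH}L_n(\beta,f).
\]

\subsection{Optimization and convergence}

\begin{theorem}\label{thm:opt}
Let Assumption~\ref{ass:loss} hold, $n^{-2}\le\lambda\le1$ and $m\ge n^{72}$. Suppose that for some fixed $R_0>0$, with probability tending to one,
\begin{equation}\label{eq:sep}
\inf_{|\beta-\beta_0|=R_0}M(\beta)\ge M(\beta_0)+n^{-2}.
\end{equation}
Then, with probability tending to one, for every training time $t>0$ there is $f_t\in\HH$ such that
\[
\|\hat f_t-f_t\|_{L^2(P_X)}\le Cn^{-3},\qquad L_n(\hat\beta_t,f_t)\le\inf L_n+\frac{C}{\lambda t}+Cn^{-3}.
\]
\end{theorem}

Condition \eqref{eq:sep} is verified in the proof of each theorem below. The width does not depend on $t$ because we compare objective values instead of trajectories. Convexity prevents the linearization errors from accumulating.

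From now on we take
\begin{equation}\label{eq:train}
m\ge n^{72},\qquad t\ge t_n,\qquad \lambda t_n/n\to\infty,
\end{equation}
and write $(\hat\beta,\hat f)$ for $(\hat\beta_t,\hat f_t)$. The choice $t_n=n^4$ is always admissible. All $O_p$ and $o_p$ bounds for the estimator are uniform over $t\ge t_n$.

\section{Statistical theory for general losses}\label{sec:theory}

Put $u^0=(Z^T\beta_0,f_0(X))$ and $\xi=(\xi_1,\xi_2)=\nabla\ell(u^0,Y)$.

\begin{assumption}[Moments and local margin]\label{ass:margin}
$Z$ is bounded, and $\E[|\xi|^q\mid Z,X]\le C$ for some $q\ge2$. Whenever $|b|\le1$ and $\|g\|_\infty\le1$,
\[
P(\ell_{\beta_0+b,f_0+g}-\ell_{\beta_0,f_0})\ge c\,(|b|^2+Pg^2).
\]
\end{assumption}

This is the local part of the Huberized margin condition of \citet{ycy}. It implies $\E[\xi_1Z]=0$ and $\E[\xi_2\mid X]=0$. For normality we also need a Taylor expansion of the conditional mean score.

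\begin{assumption}[Smoothness of the model]\label{ass:taylor}
There is a symmetric $2\times2$ matrix $H=H(Z,X)$ such that, almost surely, for all $u\in\R^2$,
\[
\big|\E[\nabla\ell(u^0+u,Y)-\xi\mid Z,X]-Hu\big|\le C|u|^2.
\]
\end{assumption}

Only small $u$ matter here, since $\nabla\ell$ is Lipschitz. Define
\begin{gather*}
w(X)=\E[H_{22}\mid X],\qquad h(X)=\E[H_{12}Z\mid X]/w(X),\\
\tilde S=\xi_1Z-\xi_2h(X),\qquad A=\E[H_{11}ZZ^T]-\E[whh^T].
\end{gather*}
The margin condition gives $c\le w\le B$, so the least favorable direction $h$ is bounded. Applied along $(b,-h^Tb)$, it shows that $A$ is positive definite. Smoothness of $h$ is understood coordinatewise. Finally, let $\omega(t)=t^2$ for $|t|\le1$ and $\omega(t)=2|t|-1$ otherwise.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:loss} and \ref{ass:margin} and condition \eqref{eq:train} hold, and let $f_0\in\HH^s$ with $0<s\le d+1$. Suppose that $k\to\infty$, and that either $k=o(\sqrt n)$ or $k\log n=o(n^{1-1/q})$. Put $\delta^2=k/n+k^{-2s/d}$.

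(1) We have $|\hat\beta-\beta_0|^2+P\omega(\hat f-f_0)=O_p(\delta^2)$. If $k\delta^2=O(1)$, then also $\|\hat f-f_0\|_{L^2}^2=O_p(\delta^2)$.

(2) Suppose in addition that Assumption~\ref{ass:taylor} holds, that $h\in\HH^r$ with $0\le r\le d+1$, and that
\begin{equation}\label{eq:cond}
\sqrt n\,\big(k/n+k^{-2s/d}+k^{-\min(s+r,\,d+1)/d}\big)\to0.
\end{equation}
Then
\begin{equation}\label{eq:normal}
\sqrt n(\hat\beta-\beta_0)=-A^{-1}\sqrt n\,\Pn\tilde S+o_p(1)\xrightarrow{d}N\big(0,A^{-1}P(\tilde S\tilde S^T)A^{-1}\big).
\end{equation}
In particular, the single choice $k=\sqrt n/\log n$ gives \eqref{eq:normal} whenever $s>d/2$ and $s+r>d$.
\end{theorem}

\begin{remark}\label{rem:rate}
Take $k\asymp n^{d/(2s+d)}$ and $q>1+d/(2s)$. Then $\delta^2\asymp n^{-2s/(2s+d)}$, the minimax rate. For $s\ge d/2$ it holds in squared $L^2$ norm. For every $s>0$ it holds in squared $L^1$ norm, and in squared $L^2$ norm after truncating $\hat f$ at a bound for $|f_0|$, when there is one.

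In the range $d/2<s\le s_0$, $r>d/2$ of \citet{ycy}, second moments suffice and this tuning satisfies \eqref{eq:cond}. There Assumption~\ref{ass:taylor} may be replaced by their integrated expansion; see Remark~\ref{rem:int}. Thus their conclusions hold at polynomial width, without the logarithm and without the boundedness hypothesis.
\end{remark}

When $f_0\in\HH^s$ with $s>d$, no smoothness of $h$ is required. The three terms in \eqref{eq:cond} correspond to the bias from reusing the sample, the squared approximation error, and the product of the two approximation errors. All three occur for a single smooth, strongly convex loss.

\begin{theorem}\label{thm:sharp}
Let $p=1$ and
\begin{equation}\label{eq:bad}
\ell(u_1,u_2,y)=\tfrac12(y-u_1-u_2)^2+\tfrac12u_1^2+\tfrac1{10}\sin(u_1)\{\cos(y-u_2)-e^{-1/2}\}+1.
\end{equation}
Let $s,r\in[0,d+1]$ satisfy $s<d/2$ or $s+r<d$, and let $\lambda_n\in[n^{-2},1]$ be any deterministic sequence. Then there is a fixed distribution satisfying Assumptions~\ref{ass:loss}--\ref{ass:taylor}, with $f_0\in\HH^s$ and $h\in\HH^r$, under which $\sqrt n(\hat\beta-\beta_0)$ is not bounded in probability for any training schedule satisfying \eqref{eq:train}.
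\end{theorem}

Related obstructions for wavelet estimators without sample splitting were found by \citet{mm}. Theorem~\ref{thm:sharp} limits what can be proved for the whole class of losses. Particular losses can do better, as we show next.

\section{Examples}\label{sec:ex}

\subsection{Regression}

Consider
\begin{equation}\label{eq:plm}
Y=Z^T\beta_0+f_0(X)+\epsilon,\qquad \ell(u_1,u_2,y)=\rho(y-u_1-u_2).
\end{equation}
Here $h(X)=\E[Z\mid X]$. Put $U=Z-h(X)$ and $\Sigma_U=\E UU^T$. The covariate $Z$ need not be bounded.

\begin{assumption}\label{ass:reg}
(1) Assumption~\ref{ass:loss}(1) holds, $\E[|U|^2\mid X]\le C$, and $\Sigma_U$ is nonsingular.

(2) The noise $\epsilon$ is symmetric, has finite variance, and is independent of $(Z,X)$.

(3) The function $\rho$ is even and convex with $\rho(0)=0$. Its derivative $\psi$ is $B$-Lipschitz and is continuously differentiable outside a closed set that $\epsilon$ almost surely avoids. Moreover, $\E\psi'(\epsilon)>0$.
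\end{assumption}

If $\rho$ is quadratic, put $c_n=1$. Otherwise let $c_n$ be the supremum of $\Var F(\epsilon_1,\dots,\epsilon_n)$ over all $1$-Lipschitz functions $F$ on Euclidean $\R^n$. By tensorization, $c_n=O(1)$ if $\epsilon$ satisfies a Poincar\'e inequality. This includes all log-concave laws \citep{bobkov}.

\begin{theorem}\label{thm:reg}
Let Assumption~\ref{ass:reg} and condition \eqref{eq:train} hold. Let $f_0\in W^{s,2}$ and $h\in W^{r,2}$ with $0\le s,r<s_0$. Suppose that
\[
k\to\infty,\qquad k=o(n),\qquad \sqrt n\,k^{-(s+r)/d}=O(1),\qquad c_nk^{-2r/d}=O(1).
\]
Then
\[
\sqrt n(\hat\beta-\beta_0)=\frac{\Sigma_U^{-1}}{\E\psi'(\epsilon)}\frac1{\sqrt n}\sum_{i=1}^n\psi(\epsilon_i)U_i+o_p(1)\xrightarrow{d}N\Big(0,\frac{\E\psi(\epsilon)^2}{\{\E\psi'(\epsilon)\}^2}\Sigma_U^{-1}\Big).
\]
In particular, if $c_n=O(1)$, the single choice $k=n/\log n$ works whenever $s+r>d/2$.
\end{theorem}

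\begin{remark}
The Efron--Stein inequality always gives $c_n=O(n)$. Hence, for $k=n/\log n$ and $r>d/2$, the condition on $c_n$ is automatic and $f_0$ need only be square integrable.

For Student noise with $D>2$ degrees of freedom, the Stein kernel inequality \citep{saumard} reads $\Var\phi(\epsilon)\le\E[(D+\epsilon^2)\phi'(\epsilon)^2]/(D-1)$. Tensorizing gives $c_n\lesssim1+\E\max_i\epsilon_i^2=O(n^{2/D})$. So the same tuning works when $s+r>d/2$ and $Dr>d$.
\end{remark}

\begin{remark}
Suppose that $r\ge d/2$ and $c_n=O(1)$. Then the rate-optimal tuning $k\asymp n^{d/(2s+d)}$ is admissible for every $0<s<s_0$. If $Z$ is bounded and $\psi(\epsilon)$ has the moment required in Remark~\ref{rem:rate}, one trained network gives both the optimal nonparametric rate and asymptotic normality.
\end{remark}

The use of a Poincar\'e inequality for regression $M$-estimators with many nuisance coordinates has a precedent in \citet{lbe}. Here it is applied to the gradient of the profiled criterion. The next result is a version of the lower bound of \citet{robins} for a constant coefficient and homoscedastic Gaussian noise.

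\begin{theorem}\label{thm:lower}
Let $p=1$, $s,r\ge0$ and $s+r<d/2$. Consider model \eqref{eq:plm} with $X$ uniform on $\Omega$, and with $\epsilon$ and $U$ centered normal variables of unknown positive variances, independent of each other and of $X$. For every sequence of estimators $\check\beta_n$, there is a fixed distribution in this model, with $f_0\in W^{s,2}$ and $h\in W^{r,2}$, under which $\sqrt n(\check\beta_n-\beta_0)$ is not bounded in probability.
\end{theorem}

This model satisfies Assumption~\ref{ass:reg} with $c_n=O(1)$ for both the squared loss and Huber's loss. The trained network therefore attains the optimal threshold.

\subsection{Classification}

Let $Y\in\{0,1\}$ follow the logistic or probit model with index $Z^T\beta_0+f_0(X)$, and let $\ell$ be the negative log-likelihood.

\begin{corollary}
Suppose that Assumption~\ref{ass:loss}(1) holds, $Z$ and $f_0$ are bounded, and $\E\Var(Z\mid X)$ is nonsingular. Then Theorem~\ref{thm:main} applies with every $q$. Thus the rates in Remark~\ref{rem:rate} hold for all $0<s\le d+1$. With $k=\sqrt n/\log n$, the estimator $\hat\beta$ is efficient whenever $s>d/2$ and $s+r>d$.
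\end{corollary}

Indeed, $\xi$ is bounded. The second derivative of the loss in the index is bounded, positive and continuous, and the third is locally bounded. Also $\E(Z^Tb+g(X))^2\ge c(|b|^2+Pg^2)$. These facts give Assumptions~\ref{ass:loss}--\ref{ass:taylor}, and $\tilde S$ is the efficient score up to sign.

\appendix

\section{Preliminaries}

Below, $\ip\cdot\cdot$ and $\|\cdot\|_2$ refer to $L^2(\nu)$, and $\nu=P_X$ unless stated otherwise. On $\HH$ put $\ip fg_\lambda=\ip fg+\lambda\ip fg_\HH$, and let $K_x$ represent evaluation at $x$ in this inner product. Proposition~\ref{prop:sob} and the inequality $\|g\|_\infty\lesssim\|g\|_2^{1-d/(2s_0)}\|g\|_{W^{s_0,2}}^{d/(2s_0)}$ give, for $\lambda\le1$,
\begin{equation}\label{eq:emb}
\|g\|_\infty^2\le Ck\|g\|_\lambda^2,\qquad \|K_x\|_\lambda^2+\|K_x\|_\infty\le Ck,\qquad \tr T(T+\lambda)^{-1}=\int K_x(x)\,d\nu\le Ck.
\end{equation}
For $\phi\in L^2$, define $\phi_\lambda=T(T+\lambda)^{-1}\phi$ and $v_\phi=\phi-\phi_\lambda$. We abbreviate $(f_0)_\lambda$ and $v_{f_0}$ to $f_\lambda$ and $v_f$. For $g\in\HH$,
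\begin{equation}\label{eq:ridge}
\ip{\phi_\lambda}g_\lambda=\ip\phi g,\qquad \lambda\ip{\phi_\lambda}g_\HH=\ip{v_\phi}g.
\end{equation}
Expand in eigenfunctions of $T$ and use $\lambda\mu^a/(\lambda+\mu)\le\lambda^a$ for $0\le a\le1$. For $\phi\in\HH^s$ and $\phi'\in\HH^r$ this gives
\begin{equation}\label{eq:approx}
\|v_\phi\|_{\HH^{s'}}\lesssim k^{-(s-s')/d}\quad(0\le s'\le s),\qquad |\ip{\phi'}{v_\phi}|\lesssim k^{-\min(s+r,d+1)/d}.
\end{equation}
Also,
\begin{equation}\label{eq:alpha}
\alpha_\phi^2:=\|v_\phi\|_2^2+\lambda\|\phi_\lambda\|_\HH^2=\ip\phi{v_\phi}\lesssim k^{-2s/d}\qquad(s\le s_0).
\end{equation}
By dominated convergence, $\alpha_\phi=o(k^{-s/d})$ as $k\to\infty$ when $0\le s<s_0$.

\begin{lemma}\label{lem:convex}
Put $M_n(a)=n\{M(\beta_0+a/\sqrt n)-M(\beta_0)\}$. Suppose that $M_n(a)=J_n^Ta+a^TAa/2+o_p(1)$ for each $a\in\R^p$, where $J_n=O_p(1)$ and $A$ is positive definite. Then \eqref{eq:sep} holds. Under the other hypotheses of Theorem~\ref{thm:opt} and \eqref{eq:train}, we have $\sqrt n(\hat\beta-\beta_0)=-A^{-1}J_n+o_p(1)$.
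\end{lemma}

\begin{proof}
Convex random functions that converge pointwise in probability to a finite deterministic function converge uniformly on compact sets \citep{pollard}. Apply this to $M_n(a)-J_n^Ta$. With probability arbitrarily close to one, $M_n\ge1$ on a large fixed sphere, and by convexity also outside it. This gives \eqref{eq:sep}. In the same way, outside the ball of any fixed radius $\eta$ about $-A^{-1}J_n$, the function $M_n$ exceeds its value at the center by $c\eta^2$, with probability tending to one. By Theorem~\ref{thm:opt}, $\sqrt n(\hat\beta_t-\beta_0)$ minimizes $M_n$ up to $o(1)$, uniformly in $t\ge t_n$. It therefore lies in this ball.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $V_n(\vartheta)$ be random variables indexed by an open subset of a Banach space. Suppose that the law of each $V_n(\vartheta)$ is weakly continuous in $\vartheta$, and that $V_n(\vartheta)=O_p(1)$ for each $\vartheta$. Then there are a constant $C_0$ and a ball on which $\sup_n\Pr(|V_n(\vartheta)|>C_0)\le1/10$.
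\end{lemma}

\begin{proof}
For integer $C_0$, the sets where this bound holds are closed by the portmanteau theorem, and they cover the index set. Apply Baire's theorem.
\end{proof}

Both lower bounds use a random field. Fix $\chi\in C_c^\infty(\R^d)$ with $\sum_{j\in\mathbb Z^d}\chi(x-j)^2=1$. For $N\ge1$ put
\begin{equation}\label{eq:field}
\Psi(x)=\sum_j\varsigma_j\,\chi(N^{1/d}x-j),
\end{equation}
where the $\varsigma_j$ are i.i.d.\ signs or i.i.d.\ standard normal variables. Then $\E\Psi(x)^2=1$, and values at distance more than $CN^{-1/d}$ are independent. Differentiation and interpolation give $\E\|\Psi\|_{W^{s,2}}^2\le CN^{2s/d}$ for each fixed $s\ge0$. With signs this bound is deterministic and $\|\Psi\|_\infty\le C$. We write $\Gamma$ for the covariance matrix of $(\Psi(X_i))_{i\le n}$ given the $X_i$.

\section{Proof of Theorem~\ref{thm:opt}}

Put $f_\theta^\lin=\nabla f_{\theta_0}^T(\theta-\theta_0)$. Estimates of the following kind go back to \citet{als} and \citet{arora}; uniform versions appear in \citet{li} and \citet{zhou}. We include a proof for the present architecture.

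\begin{lemma}\label{lem:net}
Let $\varepsilon=m^{-1/9}$. With probability tending to one as $m\to\infty$, for all $x,x'\in\Omega$ and $|\theta-\theta_0|\le m^{1/8}$,
\begin{gather*}
|\nabla f_{\theta_0}(x)^T\nabla f_{\theta_0}(x')-K(x,x')|\le\varepsilon,\qquad |\nabla f_\theta(x)-\nabla f_{\theta_0}(x)|\le\varepsilon,\\
|f_\theta(x)-f_\theta^\lin(x)|\le\varepsilon|\theta-\theta_0|.
\end{gather*}
\end{lemma}

\begin{proof}
Absorb $b_0$ into $W_0$, so that $a_0=\bar x$. Put $\bar W_l=\sqrt{2/m_{l+1}}\,W_l$. Let $z_l$ be the preactivation of layer $l$, and let $D_l=\operatorname{diag}\sigma'(z_l)$. Define
\[
u_L=W_L^T/\sqrt m,\qquad v_l=D_lu_l,\qquad u_l=\bar W_l^Tv_{l+1}\quad(1\le l<L).
\]
For $l<L$, the gradient in $W_l$ is $\sqrt{2m/m_{l+1}}\,v_{l+1}a_l^T$. For $1\le l<L$, the gradient in $b_l$ is $\sqrt{2m/m_{l+1}}\,v_{l+1}$. The gradient in the last layer is $(a_L,1)$.

\emph{Initialization.} Fix an $m^{-1/2}$-net of $\Omega$ with polynomially many points, and put $\eta=\sqrt{(\log m)/m}$. With suitable constants, each bound in this step fails with probability at most any prescribed power of $1/m$. Hence all hold at every pair of net points. A prime denotes evaluation at $x'$.

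First, $\|\bar W_l\|_{\rm op}+|u_L|\le C$. Given the preceding layers, the coordinates of $(z_l,z_l')$ are i.i.d.\ Gaussian pairs. The function $\kappa_1$ is Lipschitz and $\kappa_0$ is $1/2$-H\"older. So Bernstein's inequality and induction give, with $u$ as in \eqref{eq:ntk},
\[
a_l^Ta_l'=|\bar x||\bar x'|\kappa_1^{(l)}(u)+O(\eta),\qquad \frac2{m_l}\tr(D_lD_l')=\kappa_0(\kappa_1^{(l-1)}(u))+O(\sqrt\eta).
\]
In particular $|a_l|\ge1/2$, so at most $Cm^{3/4}$ coordinates of $z_l$ have modulus at most $m^{-3/4}$. Next, $u_l$ is the image of $W_L^T/\sqrt m$ under a bounded matrix independent of $W_L$. Hence $\|u_l\|_\infty\le C\eta$. For $l<L$, the same argument gives $|\Pi u_l|+|\Pi u_l'|\le C\eta$, where $\Pi$ projects onto the span of $a_l$ and $a_l'$.

The matrices $D_l,D_l'$ and the vectors $v_{l+1},v_{l+1}'$ depend on $\bar W_l$ only through $\bar W_l\Pi$. Replace $\bar W_l\Pi$ by an independent copy in the formulas for $u_l$ and $u_l'$. This changes them by $O(\eta)$. Conditionally on $D_l,D_l',v_{l+1},v_{l+1}'$, their coordinates are then i.i.d.\ Gaussian pairs with cross-covariance $2v_{l+1}^Tv_{l+1}'/m_{l+1}$. Therefore
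\[
v_l^Tv_l'=\frac{2\tr(D_lD_l')}{m_{l+1}}\,v_{l+1}^Tv_{l+1}'+O(\eta),\qquad v_L^Tv_L'=\frac{\tr(D_LD_L')}m+O(\eta).
\]
Summing the inner products of the gradient blocks gives \eqref{eq:ntk} on the net, with error $O(\sqrt\eta)$.

\emph{Perturbation.} Move a net point by at most $m^{-1/2}$ and the parameter by at most $m^{1/8}$. Forward induction shows that each $z_l$ and $a_l$ moves by $O(m^{-3/8})$. Thus at most $Cm^{3/4}+Cm^{-3/4}m^{3/2}$ entries of $D_l$ change. Applied to the initial $u_l$, this change has norm at most $Cm^{3/8}\eta$. Backward induction shows that each $v_l$, and hence the gradient, moves by $O(m^{-1/8}\sqrt{\log m})$. Since $K$ is $1/2$-H\"older, the first two claims follow.

Along a parameter segment the output is continuous and piecewise polynomial. Off finitely many points its derivative is given by back-propagation. Integrating gives the third claim.
\end{proof}

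\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Work on the events of Lemma~\ref{lem:net} and \eqref{eq:sep}, and assume $\Pn|Z|^2+\Pn\ell(0,0,Y)\le C$. We have $\varepsilon\le n^{-8}$. Let $L^\lin$ be the training criterion with $f_\theta^\lin$ in place of $f_\theta$, and let $M^\lin$ be its profile. Both are convex, and $\nabla L^\lin$ is $C_1$-Lipschitz for a constant $C_1\ge1$. Take $\gamma_0=1/(4C_1)$.

\emph{Step 1: comparison of the two convex problems.} Let $\mu=(P_X+\Pn)/2$. The integral operators $T_1,T_2$ on $L^2(\mu)$ of the limiting and initial tangent kernels satisfy $\|T_1-T_2\|\le\varepsilon$. Hence $\|T_1^{1/2}-T_2^{1/2}\|\le\sqrt\varepsilon$. The images of the unit ball under these square roots are $\{f:\|f\|_\HH\le1\}$ and $\{f_\theta^\lin:|\theta-\theta_0|\le1\}$.

It follows that a function in either model with penalty at most $C$ has a partner in the other model with no larger penalty, at $L^2(\mu)$ distance at most $C\sqrt{\varepsilon/\lambda}\le Cn^{-3}$. Nonnegativity and smoothness give $|\nabla\ell|^2\le2B\ell$, so $\sqrt\ell$ is Lipschitz. Passing to the partner therefore raises a bounded criterion value by at most $Cn^{-3}$.

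Both profiles are bounded on the ball $|\beta-\beta_0|\le R_0$, so they differ there by at most $Cn^{-3}$. Thus $M^\lin$ satisfies \eqref{eq:sep} with $n^{-2}/2$ in place of $n^{-2}$. By convexity, both profiles have their minima in this ball, and $M^\lin(\beta)\ge cn^{-2}|\beta-\beta_0|$ outside it. In particular $|\min L^\lin-\min L_n|\le Cn^{-3}$.

\emph{Step 2: the trajectory.} Write $\vartheta=(\beta,\theta)$. Let $\vartheta_0$ be the starting point and $\vartheta^*$ a minimizer of $L^\lin$, and put $G=L^\lin-L^\lin(\vartheta^*)$. Then $|\vartheta_0-\vartheta^*|^2\le C/\lambda$.

On $\mathcal S=\{G\le G(\vartheta_0)+1\}$ we have $|\theta-\theta_0|\le Cn$ and $|\beta|\le Cn^2$. So $\mathcal S$ has diameter at most $\Delta=Cn^2$. By Lemma~\ref{lem:net}, the training gradient differs from $\nabla G$ on $\mathcal S$ by at most $e=Cn\varepsilon$. Convexity and smoothness give $(G/\Delta)^2\le|\nabla G|^2\le2C_1G$ on $\mathcal S$. A descent step from $\vartheta\in\mathcal S$ to $\vartheta^+$ therefore satisfies
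\begin{align*}
G(\vartheta^+)&\le G(\vartheta)-\tfrac\gamma2\{G(\vartheta)/\Delta\}^2+\tfrac\gamma2e^2,\\
|\vartheta^+-\vartheta^*|^2&\le|\vartheta-\vartheta^*|^2-\gamma G(\vartheta)+4\gamma e\Delta.
\end{align*}
The first inequality gives $G(\vartheta^+)\le\max\{G(\vartheta),2e\Delta\}$, so the iterates never leave $\mathcal S$. Summing the second and using the first again gives
\[
G(\vartheta_t)\le|\vartheta_0-\vartheta^*|^2/t+4e\Delta\le C/(\lambda t)+Cn^{-5}.
\]
For the flow, the same conclusions follow from $\dot G\le\{e^2-(G/\Delta)^2\}/2$ and $\frac d{dt}|\vartheta-\vartheta^*|^2\le-2G+2e\Delta$. Finally, take $f_t$ to be the partner of $f^\lin_{\hat\theta_t}$ from Step 1, and apply the last claim of Lemma~\ref{lem:net}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The first two lemmas hold for any $\nu$ with density bounded away from zero and infinity. Put
\[
\mathcal E(b,g)=|b|^2+P\omega(g)+\lambda\|g\|_\HH^2.
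\]
We have $\|g\|_\lambda^2\le C(1+\|g\|_\infty)\mathcal E$. Combining this with \eqref{eq:emb} gives $\|g\|_\infty\le C(1+k\mathcal E)$, and hence
\begin{equation}\label{eq:EtoL2}
\|g\|_\lambda^2\le C(1+k\mathcal E)\,\mathcal E.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $(X_i,\iota_i)$ be i.i.d.\ with $\E[\iota\mid X]=0$ and $\E[|\iota|^q\mid X]\le C$. Put $\zeta=n^{-1}\sum_i\iota_iK_{X_i}$. Then
\[
\sup_{\mathcal E(0,g)\le\tau^2}|\Pn\iota g|\le C\tau\|\zeta\|_\lambda+C\tau^2\|\zeta\|_\infty.
\]
Moreover, $\E\|\zeta\|_\lambda^2\le Ck/n$ and $\|\zeta\|_\infty=o_p(1)$. If $\iota$ is bounded, then $\E\|\zeta\|_\infty\to0$.
\end{lemma}

\begin{proof}
Write $\Pn\iota g=\ip\zeta g+\lambda\ip\zeta g_\HH$. In the first term split $g$ at $|g|=1$. The small part has $L^2$ norm at most $C\tau$, and the large part has $L^1$ norm at most $C\tau^2$. This proves the inequality. The second moment bound follows from \eqref{eq:emb}, which also gives the remaining claims when $k=o(\sqrt n)$.

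Otherwise choose $\Lambda$ with $\Lambda/n^{1/q}\to\infty$ and $\Lambda k\log n=o(n)$. With probability tending to one, all $|\iota_i|\le\Lambda$. Truncation at $\Lambda$ changes the mean of $\zeta(x)$ by at most $C\Lambda^{1-q}\sqrt k=o(1)$. The truncated summands are bounded by $C\Lambda k$ and have variance at most $Ck$. By Bernstein's inequality, the expected maximum of their centered average over an $n^{-4}$-net is
\[
O\big(\sqrt{k\log n/n}+\Lambda k\log n/n\big)=o(1).
\]
Since $\HH\subset C^{0,1/4}$, the error off the net is at most $Cn^{-1}\|\zeta\|_\HH\le C\|\zeta\|_\lambda$. For bounded $\iota$ no truncation is needed, and the bound holds in expectation.
\end{proof}

\begin{lemma}\label{lem:local}
There is $c>0$ such that the following event has probability tending to one, as first $n\to\infty$ and then $R\to\infty$:
\[
L_n(\beta_0+b,f_\lambda+g)-L_n(\beta_0,f_\lambda)\ge cR^2\delta^2\quad\text{whenever }\mathcal E(b,g)\ge R^2\delta^2.
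\]
\end{lemma}

\begin{proof}
Let $D(u)=\ell(u^0+u,Y)-\ell(u^0,Y)-\xi^Tu$. Define $\bar D(u)=D(u)$ for $|u|\le1$, and $\bar D(u)=|u|D(u/|u|)$ otherwise. Then $0\le\bar D\le D\le B|u|^2/2$, and $\bar D$ is $2B$-Lipschitz. We first show that, for small $|b|$ and every $e\in L^2$,
\begin{equation}\label{eq:hub}
P\bar D(Z^Tb,e)\ge c\{|b|^2+P\omega(e)\}.
\end{equation}
Applying the margin condition to multiples of indicator functions gives $\E[\bar D(0,t)\mid X]\ge c\,\omega(t)$ for all $t$, almost surely. On $\{|e|>1/2\}$ and for small $|b|$, it follows that
\[
\E[\bar D(Z^Tb,e)\mid X]\ge c\,\omega(e)-C|b|\ge\tfrac c2\omega(e)+\E[D(Z^Tb,0)\mid X].
\]
On the complement, $\bar D(Z^Tb,e)=D(Z^Tb,e)$. Now \eqref{eq:hub} follows from the margin condition for the pair $(b,e\one_{|e|\le1/2})$.

Let $\mathcal E(b,g)=\tau^2$, where $\tau=R\delta\to0$. The criterion difference equals
\[
\Pn(\xi_1Z^Tb+\xi_2g)+\Pn D(Z^Tb,g-v_f)-\Pn D(0,-v_f)+\tfrac\lambda2\|g\|_\HH^2+\lambda\ip{f_\lambda}g_\HH.
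\]
We bound the terms uniformly on this sphere.

By Lemma~\ref{lem:mult}, the first term is $O_p(\tau\delta)+o_p(\tau^2)$. The third is $O_p(\delta^2)$, and so is $\G\bar D(0,-v_f)$. If $s\le s_0$, the last term is $O(\tau\delta)$ by \eqref{eq:alpha}. If $s>s_0$, it equals $\ip{v_f}g=O(\tau\|v_f\|_2+\tau^2\|v_f\|_\infty)$, and $\|v_f\|_\infty\lesssim\|v_f\|_\HH\to0$.

Replace $D$ by $\bar D$ in the second term. The vector contraction inequality \citep{maurer} bounds the Rademacher average of Lipschitz functions of two coordinates by a constant times the sum of the Rademacher averages of the coordinates. Together with symmetrization and Lemma~\ref{lem:mult} for random signs, it gives
\[
\E\sup_{\mathcal E\le\tau^2}\big|\G\{\bar D(Z^Tb,g-v_f)-\bar D(0,-v_f)\}\big|\le C\tau\delta+o(\tau^2).
\]
Finally, use \eqref{eq:hub} and $\omega(g-v_f)\ge\omega(g)/2-v_f^2$. The criterion difference is at least
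\[
c\tau^2-O_p(\tau\delta+\delta^2)-o_p(\tau^2),
\]
with $O_p$ bounds independent of $R$. This proves the claim on the sphere. Convexity of $L_n$ along rays extends it to the exterior.
\end{proof}

\begin{proof}[Proof of part (1)]
Lemma~\ref{lem:local} gives \eqref{eq:sep} with $R_0=1$. By Theorem~\ref{thm:opt}, $(\hat\beta_t,f_t)$ minimizes $L_n$ up to $o(1/n)$. The lemma then gives $\mathcal E(\hat\beta_t-\beta_0,f_t-f_\lambda)=O_p(\delta^2)$, uniformly in $t\ge t_n$. Conclude with \eqref{eq:approx}, \eqref{eq:EtoL2} and the bound on $\hat f_t-f_t$.
\end{proof}

\begin{proof}[Proof of part (2)]
Take $d\nu=w\,dP_X$. Condition \eqref{eq:cond} implies $s>d/2$, $\delta^2=o(n^{-1/2})$ and $k\delta^2\to0$. Fix $a\in\R^p$ and put $b=a/\sqrt n$. Let $\tilde f=f_\lambda+g$ minimize $L_n(\beta_0+b,\cdot)$, and put $e=\tilde f-f_0=g-v_f$.

Smoothness of the loss gives $L_n(\beta_0+b,f_\lambda)-L_n(\beta_0,f_\lambda)=O_p(\delta^2)$. So Lemma~\ref{lem:local} and \eqref{eq:EtoL2} give $\|g\|_\lambda=O_p(\delta)$. Fix a large $R$, and put $\tau=R\delta$ and $\mathcal G=\{\|g\|_\lambda\le\tau\}$.

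\emph{Step 1: the stationarity equation.} Put $\Delta_j=\ell_j(u^0+(Z^Tb,g-v_f),Y)-\xi_j$. For a fixed bounded function $\phi(Z,X)$,
\begin{equation}\label{eq:emp}
\E\sup_{\|g\|_\lambda\le\tau}|\G\Delta_j\phi|^2\le\frac{C\tau^2}n\big(kP\phi^2+\|\phi\|_\infty^2\big).
\end{equation}
Indeed, the value at $g=0$ has variance at most $C\tau^2\|\phi\|_\infty^2/n$. For the increment from $g=0$, symmetrization and scalar contraction \citep[Theorem 4.12]{lt} give the bound
\[
C\tau^2\,\E\Big\|\frac1n\sum_i\varsigma_i\phi(Z_i,X_i)K_{X_i}\Big\|_\lambda^2\le\frac{C\tau^2k}nP\phi^2,
\]
where the $\varsigma_i$ are random signs.

Stationarity says that $\Pn\ell_2\phi+\lambda\ip{\tilde f}\phi_\HH=0$ for all $\phi\in\HH$. By Assumption~\ref{ass:taylor} and \eqref{eq:ridge}, this becomes
\begin{equation}\label{eq:stat}
\ip g\phi_\lambda=-\Pn\xi_2\phi-\ip{h^Tb}\phi-\G\Delta_2\phi+O\big(P\{(|b|^2+e^2)|\phi|\}\big).
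\end{equation}

\emph{Step 2: a self-bounding inequality.} We need to control $P(e^2|v_h|)$, although $v_h$ may have a large supremum. Put $V(x)=\E[\one_{\mathcal G}e(x)^2]$. Then $V\in L^2$, because $g$ is bounded on $\mathcal G$ and $v_f\in W^{d/4,2}\subset L^4$.

Take $\phi=K_x$ in \eqref{eq:stat}, so that the left side is $g(x)$. The first term on the right has second moment at most $Ck/n$. The second is $-h_\lambda(x)^Tb$, whose square is at most $Ck/n$ by \eqref{eq:emb}. By \eqref{eq:emp}, the third has second moment at most $C\tau^2k^2/n=o(k/n)$ on $\mathcal G$. Also $(|b|^2P|K_x|)^2\le Ck/n^2$. On $\mathcal G$, the Cauchy--Schwarz inequality gives $\{P(e^2|K_x|)\}^2\le C\tau^2\int e^2K_x^2\,d\nu$. Hence, for large $n$,
\[
V(x)\le Ck/n+2v_f(x)^2+C\tau^2\int K_x(y)^2V(y)\,d\nu(y).
\]
The kernel $K_x(y)^2$ is symmetric and has row integrals at most $Ck$. By Schur's test its operator norm on $L^2$ is at most $Ck$. Since $k\tau^2\to0$, we may absorb the last term and obtain
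\[
\|V\|_2\le C(k/n+\|v_f\|_{L^4}^2)\le C(k/n+k^{1/2-2s/d}).
\]
The last step uses \eqref{eq:approx} with $s'=d/4$. Since $s>d/2$,
\[
\E[\one_{\mathcal G}P(e^2|v_h|)]\le C\|V\|_2\|v_h\|_2\le C(k/n+k^{-(s+r)/d})=o(n^{-1/2}).
\]
We can make $\Pr(\mathcal G)$ arbitrarily close to one, and $|h_\lambda|\le C+|v_h|$. Therefore $P(e^2|h_\lambda|)=o_p(n^{-1/2})$.

\emph{Step 3: the profile score.} Take $\phi$ to be each coordinate of $h_\lambda$ in \eqref{eq:stat}. We have $\|h_\lambda\|_2\le C$ and $\|h_\lambda\|_\infty\le C\sqrt k$. Thus \eqref{eq:ridge}, \eqref{eq:emp} and Step 2 give
\[
\ip hg=-\Pn\xi_2h_\lambda-\ip{h_\lambda}{h^Tb}+o_p(n^{-1/2}).
\]
Because $\|v_h\|_2\to0$, we may replace $h_\lambda$ by $h$ on the right. The envelope theorem, Assumption~\ref{ass:taylor} and \eqref{eq:emp} give
\[
\nabla M(\beta_0+b)=\Pn\ell_1Z=\Pn\xi_1Z+\E[H_{11}ZZ^T]b+\ip hg-\ip h{v_f}+O_p(\delta^2).
\]
By \eqref{eq:approx} and \eqref{eq:cond}, $\ip h{v_f}=o(n^{-1/2})$. Consequently,
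\[
\nabla M_n(a)=\sqrt n\,\Pn\tilde S+Aa+o_p(1)
\]
for each fixed $a$. The map $t\mapsto a^T\nabla M_n(ta)$ is monotone, so this expansion can be integrated over $[0,1]$ using upper and lower Riemann sums. Lemma~\ref{lem:convex} and the central limit theorem give \eqref{eq:normal}.
\end{proof}

\begin{remark}\label{rem:int}
When $r>d/2$, Step 2 is unnecessary. Put $\tilde S(\beta,f)=\ell_1Z-\ell_2h$. In place of Assumption~\ref{ass:taylor}, suppose as in \citet{ycy} that, for a positive definite $A$,
\[
P\tilde S(\beta_0+b,f_0+e)=Ab+o(|b|)+O(\|e\|_2^2)
\]
whenever $|b|+\|e\|_2=o(n^{-1/4})$. Take $\nu=P_X$. Stationarity gives
\[
\nabla M(\beta_0+b)=\Pn\tilde S(\beta_0+b,\tilde f)+\Pn\ell_2v_h-\ip{\tilde f}{v_h}.
\]
By \eqref{eq:emp} and \eqref{eq:approx}, the last two terms are $O_p(\delta\|v_h\|_2)+o_p(n^{-1/2})$. Moreover, $\sqrt n\,\delta\|v_h\|_2\lesssim k^{1/2-r/d}+\sqrt n\,k^{-(s+r)/d}\to0$. The assumed expansion and \eqref{eq:emp} then give the conclusion of Step 3.
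\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

Let $X$, $U$ and $\epsilon$ be independent, with $X$ uniform on $\Omega$, $U$ uniform on $[-1,1]$, and $\epsilon$ standard normal. For $(f,h)$ in the Banach space $\mathcal B=\HH^s\times(\HH^r\cap L^\infty)$, put
\[
Y=f(X)+\epsilon,\qquad Z=h(X)+U.
\]
The quadratic part of \eqref{eq:bad} has Hessian at least $0.38\,I$, and the Hessian of the trigonometric part has norm at most $0.27$. All third derivatives are bounded. At $(0,f)$ we have
\[
\xi_1=-\epsilon+\tfrac1{10}(\cos\epsilon-e^{-1/2}),\qquad \xi_2=-\epsilon,\qquad H_{12}=H_{22}=1,
\]
and both scores are centered. So Assumptions~\ref{ass:loss}--\ref{ass:taylor} hold with $\beta_0=0$, $f_0=f$ and least favorable direction $h$.

Since $\ell\ge u_1^2/2$, condition \eqref{eq:sep} holds for large $R_0$. With probability tending to one, $M'$ is $C$-Lipschitz. Theorem~\ref{thm:opt} therefore gives $|M'(0)|\le C|\hat\beta|+o_p(n^{-1/2})$. It suffices to find $(f,h)$ for which $\sqrt nM'(0)$ is not tight. Suppose, to the contrary, that it is tight for every $(f,h)\in\mathcal B$.

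\emph{Step 1: three consequences of tightness.} Identify functions with their vectors of values at the $X_i$. Let $\mathbf K$ be the Gram matrix and $S=\mathbf K(\mathbf K+n\lambda)^{-1}$, so that $0\preceq S\preceq I$. At $\beta=0$ the minimization over $\HH$ is kernel ridge regression, with residuals $\hat\epsilon=(I-S)Y$. Thus
\[
M'(0)=\Pn Z\{-\hat\epsilon+\tfrac1{10}(\cos\hat\epsilon-e^{-1/2})\}.
\]
The part containing $U$ is conditionally centered and is $O_p(n^{-1/2})$. Given the $X_i$, the remaining part is a $Cn^{-1/2}$-Lipschitz function of the Gaussian vector $\epsilon$. It is therefore within $O_p(n^{-1/2})$ of its conditional mean. Put $\mu=(I-S)f$ and $v_i=((I-S)^2)_{ii}\in[0,1]$. We obtain
\begin{equation}\label{eq:mean}
-\frac1nh^T(I-S)f+\frac1{10n}\sum_ih(X_i)\{e^{-v_i/2}\cos\mu_i-e^{-1/2}\}=O_p(n^{-1/2}).
\end{equation}
The space $\HH^{d+1}$ is dense in $\HH$, so it contains a function $h_*$ with $1\le h_*\le2$. We draw three conclusions from \eqref{eq:mean}.

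First, take $(f,h)=(0,h_*)$. Since $1-v_i\ge S_{ii}$, we get $\tr S=O_p(\sqrt n)$. Second, the part that is odd in $f$ gives
\[
B_n(f,h):=n^{-1}h^T(I-S)f=O_p(n^{-1/2}).
\]
Third, take the even part with $h=h_*$ and subtract its value at $f=0$. This gives
\[
Q_n(f):=n^{-1}\sum_i\sin^2(\mu_i/2)=O_p(n^{-1/2}).
\]
The form $B_n$ is bilinear, and $Q_n^{1/2}$ is even and subadditive. Apply Lemma~\ref{lem:baire} to each, and take differences to move the ball to the origin. There is a constant $C_2$ such that, for all $n$ and all $(f,h)$ in a fixed ball about zero,
\begin{equation}\label{eq:unif}
\Pr(\sqrt n|B_n(f,h)|>C_2)\le0.4,\qquad \Pr(\sqrt nQ_n(f)>C_2)\le0.2.
\end{equation}

\emph{Step 2: functions that the smoother misses.} Use the field \eqref{eq:field} with random signs and $N=n^{1/2+\kappa}$, where $0<\kappa<1/4$ is small. Every ball of radius $CN^{-1/d}$ contains $O_p(n/N)$ design points, uniformly over its center. Hence $\|\Gamma\|_{\rm op}=O_p(n/N)$ and $\tr(S\Gamma)=o_p(n)$. Jointly in the signs and the design,
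\[
\|S\Psi\|_n^2\le n^{-1}\Psi^TS\Psi=o_p(1),\qquad \|\Psi\|_n^2=1+o_p(1).
\]
The last relation follows from boundedness and the finite range of dependence.

Suppose first that $s<d/2$. Put $f=c_0N^{-s/d}\Psi$, with $c_0$ so small that $f$ lies in the ball of \eqref{eq:unif} and $|f|\le1$. Then
\[
Q_n(f)^{1/2}\ge\|\sin(f/2)\|_n-\tfrac12\|Sf\|_n\ge c_0N^{-s/d}\{1/4-o_p(1)\}.
\]
For small $\kappa$, we have $\sqrt nN^{-2s/d}\to\infty$. This contradicts \eqref{eq:unif}, averaged over the signs.

Suppose now that $s\ge d/2$ and $s+r<d$, so that $r<s_0$. Let $\Pi$ project onto the eigenfunctions of $T$ with eigenvalues at least $\eta N^{-(d+1)/d}$. Then
\[
\|\Psi-\Pi\Psi\|_2^2\le\eta N^{-(d+1)/d}\|\Psi\|_\HH^2\le C\eta,\qquad \|\Pi\Psi\|_{\HH^s}\le C_\eta N^{s/d}.
\]
Fix $\eta$ small. By Markov's inequality, for large $n$ and with probability at least $0.8$,
\[
B_n(\Pi\Psi,\Psi)\ge B_n(\Psi,\Psi)-\|\Psi\|_n\|\Psi-\Pi\Psi\|_n\ge1/2.
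\]
For small $c_0$, the pair $(c_0N^{-s/d}\Pi\Psi,\;c_0N^{-r/d}\Psi)$ lies in the ball of \eqref{eq:unif}. For small $\kappa$, we have $\sqrt nN^{-(s+r)/d}\to\infty$. This is again a contradiction. \qed

\section{Proof of Theorem~\ref{thm:reg}}

Write $\alpha_f=\alpha_{f_0}$, and let $\alpha_h$ be the sum of the quantities \eqref{eq:alpha} over the coordinates of $h$. The hypotheses imply
\begin{equation}\label{eq:used}
\alpha_f+\alpha_h\to0,\qquad \sqrt n\,\alpha_f\alpha_h\to0,\qquad c_n\alpha_h^2\to0.
\end{equation}

\emph{Step 1: the profiled criterion as a function of the responses.} For $y,v\in\R^n$, define
\begin{align*}
\Phi(y)&=\min_{f\in\HH}\Big\{\sum_i\rho(y_i-f(X_i))+\frac{n\lambda}2\|f\|_\HH^2\Big\},\\
\|v\|_*^2&=\min_{g\in\HH}\Big\{\sum_i(v_i-g(X_i))^2+n\lambda\|g\|_\HH^2\Big\}.
\end{align*}
The function $\Phi$ is convex and even, and $\|\cdot\|_*$ is a Hilbert norm with $\|v\|_*\le|v|$. For a function $\phi$ evaluated at the design points, $\E\|\phi\|_*^2\le n\alpha_\phi^2$.

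Let $\hat\epsilon$ be the residual vector of the minimizer at $y$. Put $D_i(t)=\rho(\hat\epsilon_i+t)-\rho(\hat\epsilon_i)-\psi(\hat\epsilon_i)t$. Stationarity gives the exact identity
\begin{equation}\label{eq:breg}
\Phi(y+v)-\Phi(y)-\psi(\hat\epsilon)^Tv=\min_{g\in\HH}\Big\{\sum_iD_i(v_i-g(X_i))+\frac{n\lambda}2\|g\|_\HH^2\Big\}.
\end{equation}
The right side lies between $0$ and $B\|v\|_*^2/2$. Thus $\nabla\Phi(y)=\psi(\hat\epsilon)$. For a convex function, this quadratic upper bound is equivalent to Lipschitz continuity of the gradient \citep[Theorem 2.1.5]{nesterov}:
\begin{equation}\label{eq:lip}
|\{\nabla\Phi(y)-\nabla\Phi(y')\}^Tv|\le B\|y-y'\|_*\|v\|_*.
\end{equation}
From now on $y_i=f_0(X_i)+\epsilon_i$, and $\tilde f$ and $\hat\epsilon$ are the minimizer and the residuals at this $y$. They do not depend on the $U_i$.

\emph{Step 2: the direction $h$ is negligible.} Fix $a\in\R^p$. Put $v_i=-a^TU_i/\sqrt n$ and $\mathbf h_i=a^Th(X_i)$. Then
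\[
M_n(a)=\Phi(y+v-\mathbf h/\sqrt n)-\Phi(y),\qquad |v|=O_p(1),\qquad \max_i|v_i|=o_p(1).
\]
Let $F(\epsilon)=\nabla\Phi(\epsilon)^T\mathbf h$. By \eqref{eq:breg} and \eqref{eq:lip},
\begin{align*}
|\Phi(y+v-\mathbf h/\sqrt n)-\Phi(y+v)|
&\le\frac{|F(\epsilon)|+B(\|f_0\|_*+|v|)\|\mathbf h\|_*}{\sqrt n}+\frac{B\|\mathbf h\|_*^2}{2n}\\
&=\frac{|F(\epsilon)|}{\sqrt n}+O_p(\sqrt n\,\alpha_f\alpha_h+\alpha_h).
\end{align*}
Given the design, $F$ is odd and therefore has mean zero. By \eqref{eq:lip}, it is $B\|\mathbf h\|_*$-Lipschitz in the Euclidean norm. It is linear when $\rho$ is quadratic. In either case its conditional variance is at most $Cc_n\|\mathbf h\|_*^2$. So $F/\sqrt n=O_p(\sqrt{c_n}\,\alpha_h)$, and \eqref{eq:used} gives
\begin{equation}\label{eq:drop}
M_n(a)=\Phi(y+v)-\Phi(y)+o_p(1).
\end{equation}

\emph{Step 3: consistency of the residuals.} We claim that
\begin{equation}\label{eq:cons}
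\Pn\min\{(\hat\epsilon-\epsilon)^2,1\}=o_p(1),\qquad \|\psi(\hat\epsilon)-\psi(\epsilon)\|_n=o_p(1).
\end{equation}
Comparing $\tilde f$ with $f_\lambda$ gives
\begin{equation}\label{eq:basic}
\Pn\rho(\hat\epsilon)+\tfrac\lambda2\|\tilde f\|_\HH^2\le\Pn\rho(\epsilon)+o_p(1).
\end{equation}
Thus $\lambda\|\tilde f\|_\HH^2\le C$ with probability tending to one.

Let $\pi_\Lambda$ denote truncation to $[-\Lambda,\Lambda]$. For fixed $\Lambda$, the class $\{\pi_\Lambda(f-f_0):\lambda\|f\|_\HH^2\le C\}$ has Rademacher complexity $o(1)$. To see this, choose $\lambda'=o(\lambda)$ with $k'=(\lambda')^{-d/(d+1)}=o(n)$. Split $f=f_1+f_2$ according to whether the eigenvalues of $T$ are at least $\lambda'$. By \eqref{eq:emb}, $f_1$ lies in a space of dimension at most $Ck'$. The functions $\pi_\Lambda(f_1-f_0)$ therefore form a bounded VC-subgraph class of complexity $O(\sqrt{k'/n})$. For the other part, $\|f_2\|_{\lambda'}^2\le C\lambda'/\lambda$. Symmetrization and contraction give
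\[
\E\sup\Pn|f_2|\le C\sqrt{\lambda'/\lambda}\,(1+\sqrt{k'/n})\to0.
\]
This proves the complexity bound. By contraction, uniform laws of large numbers hold for Lipschitz functions of this class.

Put $e=\tilde f-f_0$. Since $\rho$ is even and convex,
\[
\rho(\epsilon-e)-\rho(\epsilon)\ge\one_{|\epsilon|\le\Lambda}\{\rho(\epsilon-\pi_\Lambda e)-\rho(\epsilon)\}-\one_{|\epsilon|>\Lambda}\rho(\epsilon).
\]
Consider $R_\Lambda(t)=\E\one_{|\epsilon|\le\Lambda}\{\rho(\epsilon-t)-\rho(\epsilon)\}$. By symmetry it is even and convex in $t$, and nondecreasing in $\Lambda$. Also $R_\Lambda(t)/t^2\to\E[\one_{|\epsilon|\le\Lambda}\psi'(\epsilon)]/2$ as $t\to0$. Hence $R_\Lambda(t)\ge c\min(t^2,1)$ for all large $\Lambda$, with $c$ independent of $\Lambda$. Inequality \eqref{eq:basic} and the uniform law now give
\[
c\,\Pn\min(e^2,1)\le\E\one_{|\epsilon|>\Lambda}\rho(\epsilon)+o_p(1).
\]
Letting $\Lambda\to\infty$ proves the first claim in \eqref{eq:cons}.

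For $0<\eta<1$, let $I=\{i:|\hat\epsilon_i-\epsilon_i|\le\eta\}$. Its complement has $o_p(n)$ elements, so $\Pn\one_{I^c}\rho(\epsilon)=o_p(1)$. Also $\Pn\one_I|\rho(\hat\epsilon)-\rho(\epsilon)|\le C\eta+o_p(1)$. By \eqref{eq:basic}, $\Pn\one_{I^c}\rho(\hat\epsilon)\le C\eta+o_p(1)$. Use $\psi^2\le2B\rho$ on $I^c$ and the Lipschitz property on $I$, and then let $\eta\to0$. This proves the second claim.

\emph{Step 4: expansion in the direction $U$.} Given the $X_i$ and $\epsilon_i$, the $v_i$ are independent and centered, with variance at most $C/n$. So \eqref{eq:cons} gives $\psi(\hat\epsilon)^Tv=\psi(\epsilon)^Tv+o_p(1)$. The same conditioning gives $\sum_{i\notin I}v_i^2=o_p(1)$. It remains to evaluate the right side of \eqref{eq:breg}, which we call $\mathcal Q$.

Let $w^+(\epsilon)$ and $w^-(\epsilon)$ be the essential supremum and infimum of $\psi'$ on $[\epsilon-2\eta,\epsilon+2\eta]$. Reset $w^-$ to zero where it is below $\eta$. Both converge boundedly and almost surely to $\psi'(\epsilon)$ as $\eta\to0$. Taking $g=0$ in \eqref{eq:breg} gives
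\[
\mathcal Q\le\tfrac12\E w^+(\epsilon)\,a^T\Sigma_Ua+o_p(1).
\]

For the lower bound, put $w_i=\one_{i\in I}w^-(\epsilon_i)$ and $W=\operatorname{diag}(w_i)$. For all $t$,
\begin{equation}\label{eq:minor}
D_i(t)\ge\tfrac12w_i\eta^2\omega(t/\eta).
\end{equation}
Let $g^*$ minimize $Q(g)=\frac12\sum_iw_i(v_i-g(X_i))^2+\frac{n\lambda}2\|g\|_\HH^2$. Put $\mathbf K_W=W^{1/2}\mathbf KW^{1/2}$ and $S_W=\mathbf K_W(\mathbf K_W+n\lambda)^{-1}$, where $\mathbf K$ is the Gram matrix. Then
\[
\sum_iw_ig^*(X_i)^2\le2\{Q(0)-Q(g^*)\}=v^TW^{1/2}S_WW^{1/2}v.
\]
The conditional mean of the right side is at most $C\tr(S_W)/n$. Since $W\preceq BI$, we have $\tr S_W\le B\tr\mathbf K(\mathbf K+n\lambda)^{-1}$. Jensen's inequality for the empirical covariance operator gives
\[
\E\tr\mathbf K(\mathbf K+n\lambda)^{-1}\le\tr T(T+\lambda)^{-1}\le Ck.
\]
Hence $Q(0)-Q(g^*)=O_p(k/n)=o_p(1)$. Every nonzero $w_i$ is at least $\eta$, so
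\[
\max_{i:\,w_i>0}|v_i-g^*(X_i)|=o_p(1).
\]
With probability tending to one, the convex minorant of the objective in \eqref{eq:breg} supplied by \eqref{eq:minor} therefore agrees with $Q$ near $g^*$. Its global minimum is then $Q(g^*)$, and
\[
\mathcal Q\ge Q(0)-o_p(1)=\tfrac12\E w^-(\epsilon)\,a^T\Sigma_Ua-o_p(1).
\]
Letting $\eta\to0$ and using \eqref{eq:drop}, we conclude that
\[
M_n(a)=-\frac1{\sqrt n}\sum_i\psi(\epsilon_i)U_i^Ta+\frac12\E\psi'(\epsilon)\,a^T\Sigma_Ua+o_p(1).
\]
Lemma~\ref{lem:convex} and the central limit theorem complete the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Parametrize the model by $(\beta,f,h,\sigma_1^2,\sigma_2^2)\in\R\times W^{s,2}\times W^{r,2}\times(0,\infty)^2$, where $\sigma_1^2=\Var\epsilon$ and $\sigma_2^2=\Var U$. For each $n$, the sample law is continuous in total variation. Suppose that $\check\beta_n$ is $\sqrt n$-consistent at every parameter value. Lemma~\ref{lem:baire} gives a ball on which
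\begin{equation}\label{eq:ball}
\sup_n\Pr(\sqrt n|\check\beta_n-\beta|>C_0)\le1/10.
\end{equation}
After shrinking the ball, we may assume that its center $(\beta^*,f^*,h^*,\sigma_1^2,\sigma_2^2)$ has $h^*$ smooth on $\bar\Omega$.

Let $\Psi$ and $\Psi'$ be independent Gaussian fields \eqref{eq:field} with $N=n^{2d/(d+2s+2r)}$. Put $a_1=\eta N^{-s/d}$, $a_2=\eta N^{-r/d}$ and $\Delta=a_1a_2/\sigma_2^2$. Consider the two priors
\begin{align*}
\pi_0:&\quad\big(\beta^*,\ f^*+a_1\Psi',\ h^*+a_2\Psi,\ \sigma_1^2,\ \sigma_2^2\big),\\
\pi_1:&\quad\big(\beta^*-\Delta,\ f^*+\Delta h^*+(a_1+\Delta a_2)\Psi,\ h^*+a_2\Psi,\ \sigma_1^2-\Delta^2\sigma_2^2,\ \sigma_2^2\big).
\end{align*}
For small fixed $\eta$, Markov's inequality shows that each gives the ball probability at least $0.9$.

Put $Z'=Z-h^*(X)$ and $Y'=Y-\beta^*Z-f^*(X)$. Under both priors, $Z'=a_2\Psi+U$. Under $\pi_0$ we have $Y'=a_1\Psi'+\epsilon$, and under $\pi_1$ we have $Y'=a_1\Psi-\Delta U+\epsilon$. Given the design, both mixtures are therefore centered Gaussian laws. Their covariance matrices $\Sigma_0$ and $\Sigma_1$ have the same diagonal blocks, $a_2^2\Gamma+\sigma_2^2I$ and $a_1^2\Gamma+\sigma_1^2I$. The off-diagonal block is zero under $\pi_0$ and equals $a_1a_2(\Gamma-I)$ under $\pi_1$.

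The total variation distance between these Gaussian laws is at most $\frac32\|\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}-I\|_F$ \citep[Theorem 1.1]{dmr}. Here $\Sigma_0\succeq cI$. The matrix $\Gamma$ has unit diagonal, and each other entry is bounded by one and is nonzero with probability at most $C/N$. Hence $\E\|\Gamma-I\|_F^2\le Cn^2/N$. The total variation distance between the two mixtures is thus at most
\[
Ca_1a_2\,n/\sqrt N=C\eta^2.
\]
On the other hand, $\Delta\asymp n^{-2(s+r)/(d+2s+2r)}$, so $\sqrt n\,\Delta\to\infty$ when $s+r<d/2$. By \eqref{eq:ball}, for large $n$ the event $\{\sqrt n|\check\beta_n-\beta^*|\le C_0\}$ has probability at least $0.8$ under the first mixture and at most $0.2$ under the second. This is impossible for small $\eta$. \qed

\begin{thebibliography}{99}\small

\bibitem[Allen-Zhu et al.(2019)]{als} Allen-Zhu, Z., Li, Y. and Song, Z. (2019). A convergence theory for deep learning via over-parameterization. \emph{ICML}.

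\bibitem[Arora et al.(2019)]{arora} Arora, S., Du, S., Hu, W., Li, Z., Salakhutdinov, R. and Wang, R. (2019). On exact computation with an infinitely wide neural net. \emph{NeurIPS}.

\bibitem[Bietti and Bach(2021)]{bb} Bietti, A. and Bach, F. (2021). Deep equals shallow for ReLU networks in kernel regimes. \emph{ICLR}.

\bibitem[Bobkov(1999)]{bobkov} Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27.

\bibitem[Cattaneo et al.(2019)]{cjm} Cattaneo, M. D., Jansson, M. and Ma, X. (2019). Two-step estimation and inference with possibly many included covariates. \emph{Rev. Econ. Stud.} 86.

\bibitem[Devroye et al.(2018)]{dmr} Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

\bibitem[Donald and Newey(1994)]{dn} Donald, S. G. and Newey, W. K. (1994). Series estimation of semilinear models. \emph{J. Multivariate Anal.} 50.

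\bibitem[Fischer and Steinwart(2020)]{fs} Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. \emph{J. Mach. Learn. Res.} 21.

\bibitem[Gu(2026)]{gu2} Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.

\bibitem[Gu et al.(2026)]{gu1} Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

\bibitem[Jacot et al.(2018)]{jacot} Jacot, A., Gabriel, F. and Hongler, C. (2018). Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS}.

\bibitem[Kalogridis(2026)]{kalo} Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.

\bibitem[Kosorok(2008)]{kosorok} Kosorok, M. R. (2008). \emph{Introduction to Empirical Processes and Semiparametric Inference}. Springer.

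\bibitem[Ledoux and Talagrand(1991)]{lt} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Lei et al.(2018)]{lbe} Lei, L., Bickel, P. J. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. \emph{Probab. Theory Related Fields} 172.

\bibitem[Li et al.(2024)]{li} Li, Y., Yu, Z., Chen, G. and Lin, Q. (2024). On the eigenvalue decay rates of a class of neural-network related kernel functions defined on general domains. \emph{J. Mach. Learn. Res.} 25.

\bibitem[Mammen and van de Geer(1997)]{mvdg} Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. \emph{Ann. Statist.} 25.

\bibitem[Maurer(2016)]{maurer} Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. \emph{Algorithmic Learning Theory}.

\bibitem[McGrath and Mukherjee(2022)]{mm} McGrath, S. and Mukherjee, R. (2022). Nuisance function tuning and sample splitting for optimally estimating a doubly robust functional. arXiv:2212.14857.

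\bibitem[Nesterov(2004)]{nesterov} Nesterov, Y. (2004). \emph{Introductory Lectures on Convex Optimization}. Kluwer.

\bibitem[Newey and Robins(2018)]{nr} Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

\bibitem[Pollard(1991)]{pollard} Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7.

\bibitem[Robins et al.(2009)]{robins} Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.

\bibitem[Saumard(2019)]{saumard} Saumard, A. (2019). Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. \emph{Bernoulli} 25.

\bibitem[Yan et al.(2025)]{ycy} Yan, S., Chen, Z. and Yao, F. (2025). Semiparametric M-estimation with overparameterized neural networks. arXiv:2504.19089.

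\bibitem[Zhang et al.(2023)]{zhang} Zhang, H., Li, Y., Lu, W. and Lin, Q. (2023). On the optimality of misspecified kernel ridge regression. arXiv:2305.07241.

\bibitem[Zhou et al.(2026)]{zhou} Zhou, J., Wang, P., Lei, Y., Ying, Y. and Zhou, D.-X. (2026). Optimal rates for generalization of gradient descent methods with deep neural networks. arXiv:2606.06764.

\end{thebibliography}

\end{document}
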